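\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb,times}
\def\R{{\bf R}}
\def\off{{\rm off}}
\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}

\begin{document}

\title{Low-Stretch Greedy Graph Drawing\\ in Euclidean and Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We show how to draw any connected $n$-vertex graph in Euclidean space so that vertices have short coordinates and greedy geometric routing follows short paths. Our drawings use $2^{O((\log\log n)^3)}$ bits per vertex, and a message that always moves to the neighbor closest to its destination takes at most $2^{O((\log\log n)^5)}$ times as many steps as a shortest path. A second construction is \emph{succinct} in the strict sense, using polylogarithmically many dimensions and bits, and has stretch $2^{O(\sqrt{\log n\log\log n})}$. Both carry over to hyperbolic space. Earlier low-dimensional drawings of general graphs in these geometries guarantee only the stretch of a spanning tree, which can be linear in $n$.
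\end{abstract}

\section{Introduction}

A routing scheme for a communication network is judged by two costs: how much information it stores and transmits, and how far its messages travel. We model the network as a connected unweighted graph $G=(V,E)$ with $n$ vertices and shortest-path distance $d_G$. Full routing tables give shortest paths but take at least linear space at each vertex.

\emph{Geometric routing} replaces the tables by a drawing of $G$. Each vertex is assigned a point of a metric space, knows the points of its neighbors, and follows one rule:
\begin{itemize}
\item A vertex holding a message for $t$ sends it to a neighbor that is closest to $t$ in the drawing, breaking ties arbitrarily.
\end{itemize}
The drawing is a \emph{greedy embedding} if every such step strictly decreases the distance to $t$. It has \emph{stretch} $s$ if, in addition, every message from $v$ to $t$ arrives within $s\cdot d_G(v,t)$ steps. It is \emph{succinct} if each point is described by polylogarithmically many bits.

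\subsection{Prior Related Work}

Rao et al.~\cite{rao} proposed greedy routing on virtual coordinates, and Papadimitriou and Ratajczak~\cite{pr} asked when it can be guaranteed to succeed. Leighton and Moitra~\cite{lm} proved that the Euclidean plane suffices for 3-connected planar graphs, and Goodrich and Strash~\cite{gs} gave a succinct encoding of such embeddings. For general graphs, Kleinberg~\cite{kl} showed that a normed space needs $\Omega(\log n)$ dimensions, whereas the hyperbolic plane always suffices. Eppstein and Goodrich~\cite{eg} achieved this with $O(\log n)$ bits per vertex. Maymounkov~\cite{may} gave concise embeddings in three-dimensional hyperbolic space and in $O(\log n)$-dimensional Euclidean space.

\subsection{The Importance of Stretch}

These constructions for general graphs all embed one spanning tree. Their guarantee is therefore no better than the stretch of that tree, which is $n-1$ when $G$ is a cycle. Later methods obtain short routes in experiments~\cite{bfkk,pie}, but do not give a good worst-case bound.

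Maymounkov conjectured that every graph has a greedy embedding of stretch one in $O(\log n)$ Euclidean dimensions. Caragiannis and Kalaitzis~\cite{ck} disproved this, and showed that polylogarithmic Euclidean dimension forces stretch $\Omega(\log n/\log\log n)$. On the positive side, Flury, Pemmaraju, and Wattenhofer~\cite{fpw} obtained stretch $O(\log n)$ with $O(\log^2 n)$ coordinates. However, their distance function is not a metric. It is a minimum of several tree distances, and so it has the choice of a routing tree built into it. For Euclidean or hyperbolic distance, we know of no previous upper bound of $o(n)$ on the stretch in $n^{o(1)}$ dimensions.

Standard low-distortion embeddings do not close this gap. They approximate each distance, but a greedy route depends on the differences between the distances from adjacent vertices to a faraway point. One wrong sign can strand a message.

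\subsection{Our Results}

We show that ordinary Euclidean distance supports short greedy routes with short addresses in every graph. Theorem~\ref{thm:main} gives dimension and address length $2^{O((\log\log n)^3)}$ with stretch $2^{O((\log\log n)^5)}$, so that all three quantities are quasi-polynomial in $\log n$. Theorem~\ref{thm:succinct} gives a succinct embedding with stretch $2^{O(\sqrt{\log n\log\log n})}$. The coordinates are explicit integers, and both results also hold in hyperbolic space. We do not settle whether dimension and stretch can both be polylogarithmic.

Our method builds $G$ from the inside out, in a small number of layers of paths, so that each partial graph approximately preserves its own distances. Section~\ref{sec:hull} gives the main tool for doing this. Sections~\ref{sec:layer}--\ref{sec:forest} construct the layers, and Section~\ref{sec:embed} turns them into coordinates.

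Logarithms are binary. We use $n$ as an upper bound on the size of every graph that occurs, and assume that it is larger than any needed constant.

\section{Sparse Convex Hulls}\label{sec:hull}

A vertex set $S$ is \emph{$c$-convex} in a graph $H$ if $d_{H[S]}(x,y)\le c\,d_H(x,y)$ for all $x,y\in S$. A \emph{thread} of $H$ is either a single vertex or a shortest path all of whose vertices have degree at most two. We will enclose a given set of terminals in a convex set made of few threads. This resembles the problem of preserving terminal distances in a small minor~\cite{gupta,kz}, but we must also preserve distances among the vertices that we add. Our process is related to the greedy spanner~\cite{addjs}, and borrows its girth argument.

Fix
\[
\lambda=\log n+3,\qquad A=20\lambda^{61},\qquad P=\lambda^{64},\qquad \phi(x)=x\log 2x .
\]
Let $H$ be a connected graph with a root $o$, let $X$ be a set of terminals, and let $0\le\Lambda\le n$. Start with $S=\{o\}$. For each terminal not yet in $S$, add a shortest path from it to $S$, called a \emph{spur}. If $H[X\cup\{o\}]$ is connected, order the terminals so that each spur is a single edge. Then, while there are $x,y\in S$ with
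\[
1\le d_H(x,y)\le\Lambda \quad\mbox{and}\quad d_{H[S]}(x,y)>A\,\phi(d_H(x,y)),
\]
choose such a pair minimizing $d_H(x,y)$, and add a shortest $x$--$y$ path of $H$, called an \emph{ear}. Each ear adds a vertex, so the process stops. We call the final set $S$ the \emph{hull} of $X$.

The \emph{feet} of an ear are its two ends, and the foot of a spur is its end in the old set $S$. The \emph{host} of a vertex is the spur or ear that added it. The root has a host of its own, which precedes all others. For $z\ne o$, let $p(z)$ be the nearest foot along its host, and let $\off(z)$ be the distance to that foot.

\begin{lemma}\label{lem:trans}
All interior vertices of an ear are new. If the host of $w$ precedes the host of $z$, then $\off(z)\le\lambda\, d_H(z,w)$.
\end{lemma}
\begin{proof}
For $z$ on a spur this is immediate. Let $z$ be interior to an ear, at distances $a\le b$ from its feet $x$ and $y$. Suppose that some $w$ already in $S$ has $g=d_H(z,w)<a/\lambda$. Then $d_H(x,w)\le a+g$ and $d_H(w,y)\le b+g$ are both positive and less than $a+b$. By minimality, and because $\phi'\le\lambda$ on $[1,n]$, just before the ear was added we had
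\[
d_{H[S]}(x,y)\le A(\phi(a+g)+\phi(b+g))\le A(\phi(a)+\phi(b)+2a).
\]
But $\phi(a+b)-\phi(a)-\phi(b)=a\log(1+b/a)+b\log(1+a/b)\ge 2a$. So $x,y$ was not an eligible pair, a contradiction. Taking $w=z$ gives the first claim.
\end{proof}

Each ear creates two feet, which may in turn cause more ears. We now show that this cascade dies out. Put $h(o)=0$ and $h(z)=\off(z)+h(p(z))$. For a set $F$ of ears, let $J(F)$ consist of all $z\ne o$ that occur in a sequence $x,p(x),p(p(x)),\dots$, where $x$ is a foot of an ear in $F$ and $h(x)-h(z)<\lambda^{60}\Lambda$. Every member of $J(F)$ is a foot.

\begin{lemma}\label{lem:count}
For every set $F$ of ears, $|F|\le |J(F)|/4$.
\end{lemma}
\begin{proof}
Fix a scale $\rho>0$ and a shift $\xi\in[0,\rho)$. Call $z\neq o$ \emph{cut} if $\lfloor (h(z)+\xi)/\rho\rfloor\ne\lfloor (h(p(z))+\xi)/\rho\rfloor$. Call it \emph{heavy} if it is cut and $\off(z)\le 6\lambda\rho$. The \emph{top} of $x$ is the first vertex of $x,p(x),\dots$ that is cut or is the root. The walk along hosts from $x$ to its top has length less than $\rho$. We claim:
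\begin{quote}
$(*)$ If $d_H(x,y)\le4\rho$ and neither top is heavy, then $x$ and $y$ are joined by a path of length at most $8\rho$ within their hosts and earlier ones.
\end{quote}
To see this, repeatedly apply $p$ to whichever of the two vertices has the later host. Until $p$ is applied to a cut vertex, each has moved less than $\rho$, so they remain within distance $6\rho$. By Lemma~\ref{lem:trans}, the first cut vertex to which $p$ was applied would be a heavy top. Hence this never happens, and the two vertices reach a common host. That host is a shortest path, which proves $(*)$.

Consider the ears of $F$ with length in $(\rho/\lambda^{60},\rho]$, and let $c$ be the number of heavy vertices in $J(F)$. All heavy tops of the feet of these ears lie in $J(F)$. Just before such an ear was added, its feet were more than $20\lambda\rho$ apart in $H[S]$. So, by $(*)$, at least one foot has a heavy top.

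Suppose two of these ears, $xy$ and a later one $x'y'$, are such that $x$ and $x'$ have the same top, while $y$ and $y'$ have non-heavy tops. Then $d_H(y,y')\le4\rho$. By $(*)$, the route from $x'$ through $x$ and $y$ to $y'$ had length at most $11\rho$ before $x'y'$ was added, which is impossible. Thus at most $c$ ears have exactly one heavy top.

The other ears form a multigraph on the heavy tops. If it has a cycle with $g$ edges, then the feet of the last of these ears were already within distance $3g\rho$, so $g>6\lambda$. A multigraph with $c\le n$ vertices and more than $2c$ edges has a subgraph of minimum degree three, and hence a cycle of length at most $2\log n+2$. So there are at most $2c$ such ears, and at most $3c$ ears in our length range altogether.

For a uniformly random shift, $z$ is cut with probability $\min(1,\off(z)/\rho)$. Sum the probability that $z$ is heavy over all scales $\rho=\lambda^i$, $i\ge0$. The scales $\rho\ge\off(z)$ contribute at most $2$, and at most three other scales contribute. Therefore, for some residue class of $i$ modulo $60$ and some shifts, the values of $c$ sum to at most $5|J(F)|/60$. The length ranges of that class cover all ears, so $|F|\le15|J(F)|/60$.
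\end{proof}

\begin{lemma}\label{lem:hull}
The hull $S$ has the following properties.
\begin{enumerate}
\item[(a)] If $x,y\in S$ and $d_H(x,y)\le\Lambda$, then $d_{H[S]}(x,y)\le P\,d_H(x,y)$.
\item[(b)] If $H[X\cup\{o\}]$ is connected, then every vertex of $S\setminus\{o\}$ is within distance $P\Lambda$ of $X\setminus\{o\}$ in $H[S]-o$.
\item[(c)] For each component $C$ of $H-o$, the set $S\cap C$ can be partitioned into $O(|X\cap C|\log n)$ threads of $H[S]$, with each neighbor of $o$ a thread by itself.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the stopping rule, since $A\log 2n\le P$.

For (b), let $z\notin X\cup\{o\}$ be a vertex of $S$; it lies on an ear. Let $R=(\lambda^{60}+1)\Lambda$, and let $F_i$ be the set of ears that come within distance $iR$ of $z$ in $H[S]-o$. The set $J(F_i)$ lies within distance $(i+1)R$ of $z$. If no terminal does, then $J(F_i)$ contains no foot of a spur, so it consists of feet of ears in $F_{i+1}$. Lemma~\ref{lem:count} then gives $|F_{i+1}|\ge2|F_i|$. There are at most $n$ ears, so some terminal is within distance $(\log n+1)R\le P\Lambda$.

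For (c), let $k=|X\cap C|$ and let $F$ be the set of ears with interior in $C$. Then $J(F)\subseteq C$, so $|F|\le(k+2|F|)/4$ and $|F|\le k/2$. Call $z\in S\cap C$ \emph{low} if $\off(z)\le2\lambda$. There are $O(k\lambda)$ low vertices, and they include the neighbors of $o$. By Lemma~\ref{lem:trans}, all non-low neighbors of a low vertex, other than $o$, share a host. That host is a shortest path, so there are at most three of them.

Mark the low vertices and their neighbors in $S\cap C$. An edge between vertices with different hosts has a low end, again by Lemma~\ref{lem:trans}. So an unmarked vertex has neighbors only on its own host, and has degree at most two. Take as threads the marked vertices and the maximal unmarked runs along hosts.
\end{proof}

We use hulls in two ways. The first makes a set convex by enlarging it slightly.

\begin{lemma}[Padding]\label{lem:pad}
Suppose that $X$ contains $o$ and contains, for each of its vertices, a shortest path to $o$ of length at most $\eta\le2n$. For $0<\beta\le1$ there is a $(4P/\beta)$-convex set $S\supseteq X$ such that every vertex of $S\setminus\{o\}$ is within distance $\beta\eta$ of $X\setminus\{o\}$ in $H[S]-o$.
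\end{lemma}
\begin{proof}
Take $\Lambda=\beta\eta/P$. Pairs at distance greater than $\Lambda$ are joined through $o$ by a path of length at most $4\eta$.
\end{proof}

The second uses a hitting set of landmarks, as in compact routing~\cite{tz}.

\begin{lemma}[Thinning]\label{lem:thin}
For any vertex set $Y\not\ni o$ and integer $K\ge1$, there is a $P$-convex set $S\ni o$ such that each vertex $v$ has at most $K$ members of $Y$ at distance less than $d_H(v,S)$. For each component $C$ of $H-o$, the set $S\cap C$ is partitioned, as in Lemma~\ref{lem:hull}(c), into $O(|Y\cap C|\log^2n/K)$ threads.
\end{lemma}
\begin{proof}
Consider each component $C$ with $|Y\cap C|>K$. Use the greedy hitting set algorithm to choose $O(|Y\cap C|\log n/K)$ terminals that include, for every $v\in C$, one of the $K$ members of $Y$ nearest to $v$ in $H[C]$. Take the hull of all these terminals with $\Lambda=n$.
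\end{proof}

\section{Layerings}\label{sec:layer}

A \emph{layering} of $G$ is a chain of \emph{prefixes}
\[
\{o\}=V_0\subset V_1\subset\dots\subset V_D=V,
\]
together with a partition of each \emph{layer} $L_i=V_i\setminus V_{i-1}$ into paths, and a \emph{height} $\psi(v)\in\{1,\dots,n\}$ for each $v\ne o$. We require that each $v\in L_i$ has either a neighbor in $V_{i-1}$ or a neighbor of smaller height on its own path. Layers of smaller index are \emph{inner}. Different paths of one layer may be adjacent.

Let $B=\lceil200\log n\rceil$. A \emph{descent} is a simple path in $G$ in which each step either moves to an inner layer, or stays in its layer and decreases the height, or is \emph{exceptional}. An exceptional step moves to a different path of the same layer, and at most $B$ of them are allowed.

For prefixes $W\subseteq U$, we say that $U$ \emph{drains into $W$ with factor $a\ge1$} if every descent that starts at some $v\in U$ and avoids $W$ has at most $a\,d_G(v,W)$ steps. Draining composes. Suppose that $U$ drains into $U'$ with factor $a$, and $U'$ into $W$ with factor $a'$. A descent starting at distance $d$ from $W$ enters $U'$ within $(a+1)d$ steps, and is then within distance $(a+2)d$ of $W$. So $U$ drains into $W$ with factor $5aa'$.

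A layering has \emph{quality} $s$ if the following hold.
\begin{enumerate}
\item[(Q1)] Every prefix is $s$-convex in $G$. Distances along each path of a layer are at most $s$ times the corresponding distances in $G$.
\item[(Q2)] Every $t\in L_i$ has a \emph{gate} $g(t)\in V_{i-1}$, adjacent to the path of $t$, such that $d_G(t,g(t))\le s\,d_G(t,v)$ for all $v\in V_i$ outside that path.
\item[(Q3)] $V$ drains into every prefix with factor $s$.
\end{enumerate}
The number of layers will determine the dimension of our embedding, and the quality will determine its stretch.

\section{Bands and Colors}\label{sec:bands}

We construct our first layering by repeatedly refining the chain $\{o\}\subset V$. For sets $S\subseteq U$ in the chain, the \emph{shell} $U/S$ is the graph $G[U]$ with $S$ contracted to a root. The \emph{depth} of a vertex is its distance to the root, and the depth of a shell is the largest depth of a vertex. The \emph{components} of the shell are those of $G[U\setminus S]$.

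A shell has \emph{size} at most $N$ if each component is partitioned into at most $N$ threads of $G[U]$. Initially every vertex is a thread. Subpaths of threads remain threads when $U$ shrinks. A connected set meets a thread in at most two subpaths, and it contains an end of every thread that it meets, unless it lies inside one thread.

Let $\epsilon=1/(60\log n)$, $\tau_0=0$, and $\tau_{b+1}=\tau_b+\max(1,\lfloor\epsilon\tau_b\rfloor)$. To \emph{band} a shell, apply Lemma~\ref{lem:pad} with $\beta=\epsilon/2$ to the set of vertices of depth at most $\tau_b$, obtaining a set $S_b$. Do this for $b=0,1,\dots$ until the whole shell is covered. Vertices of $S_b$ have depth at most $(1+\epsilon/2)\tau_b$, so these sets are nested. They divide the shell into $O(\log^2n)$ smaller shells $S_{b+1}/S_b$, called \emph{bands}.

\begin{lemma}\label{lem:band}
Each $S_b$ is $(8P/\epsilon)$-convex in the shell. The band $S_{b+1}/S_b$ has depth one if $\epsilon\tau_b<1$, and at most $2\epsilon\tau_b$ otherwise. A vertex of depth $h\ge1$ belongs to some $S_b$ whose vertices all have depth at most $4h$. A vertex of depth $h$ outside $S_{b+1}$ is at distance at least $\epsilon h/4$ from $S_b$.
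\end{lemma}
\begin{proof}
The first claim is Lemma~\ref{lem:pad}. Within $S_{b+1}$, any vertex can reach depth at most $\tau_{b+1}$ in $\lfloor\epsilon\tau_{b+1}/2\rfloor$ steps, and depth at most $\tau_b$ in $\tau_{b+1}-\tau_b$ more. This gives the second claim. For the third, take the least $b$ with $\tau_b\ge h$, so that $\tau_b\le2h$. For the last, $h>(1+\epsilon)\tau_b$, and so $(1+\epsilon/2)\tau_b\le(1-\epsilon/4)h$.
\end{proof}

We begin by banding $V/\{o\}$. After that, a \emph{round} splits a band into an inner and an outer shell at a $4P$-convex set containing the root, and then bands both shells. Bands of depth one are never split. Let $N_0=\log^{13}n$.

\begin{lemma}\label{lem:reduce}
A band of size at most $N$, where $N>N_0$, can be refined in $O(\log\log n)$ levels of rounds into bands that have depth one or size at most $N^{2/3}$.
\end{lemma}
\begin{proof}
In the first round, split by Lemma~\ref{lem:thin}, with $Y$ the set of thread ends and $K=\lceil\sqrt N\rceil$. The bands of the inner shell have size $O(\sqrt N\log^2n)\le N^{2/3}$.

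Let $H_0$ be the outer shell. Consider one of its bands $S_{b+1}/S_b$ of depth greater than one, and write $\tau=\tau_b$, so that $\epsilon\tau\ge1$. Its non-root vertices have depth greater than $\tau$ in $H_0$. Hence a connected set of them with $H_0$-diameter at most $\tau$ contains at most $K$ thread ends, and splits into at most $2K+2\le N^{2/3}$ threads. It suffices to refine the band until all components have such a diameter.

Let $\sigma=17\epsilon\tau$. Color the non-root vertices of the band with at most $\log n+1$ colors, so that each color class consists of clusters of $H_0$-diameter at most $2\sigma\log n$ at mutual distances greater than $\sigma$. This is the standard ball-growing decomposition~\cite{ap,ls}. To form one color class, repeatedly grow a ball among the available vertices, in steps of $\sigma$, until the next step would at most double it. Color the ball and set aside the vertices of the next step. Each color takes at least half of the uncolored vertices.

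For each current band we maintain a set $I$ of colors and numbers $\eta$ and $e$. The band has depth at most $\eta$, and each of its non-root vertices is within $H_0$-distance $e$ of a vertex with a color in $I$. Initially $I$ contains all colors, $\eta=2\epsilon\tau$, and $e=0$.

While $|I|>1$, halve $I$ into $I_1$ and $I_2$. Let $X$ consist of the root, the vertices within $H_0$-distance $e$ of a color in $I_1$, and shortest paths from them to the root. Split the band by Lemma~\ref{lem:pad} with $\beta=1$. The inner shell satisfies the color condition with $I_1$ and $e+2\eta$, since paths that avoid its root are paths of $H_0$. The outer shell satisfies it with $I_2$ and $e$. Both have depth at most $2\eta$, so their bands have depth one or at most $4\epsilon\eta\le\eta/2$. We may therefore halve $\eta$, and consequently $e\le8\epsilon\tau$ throughout.

After $O(\log\log n)$ levels, $|I|=1$. Because $2e+1\le\sigma$, adjacent non-root vertices are then near the same cluster. Each component has $H_0$-diameter at most $2\sigma\log n+2e\le\tau$.
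\end{proof}

Repeating this lemma, after $R=O((\log\log n)^2)$ levels of rounds every band has depth one or size at most $N_0$. We call these bands \emph{terminal} and divide them into layers.

A band of depth one becomes a single layer of one-vertex paths. In any other terminal band $U/S$, order the threads of each component as in Prim's algorithm: repeatedly choose a thread with the fewest vertices among those adjacent to $S$ or to a thread already chosen. The $k$th threads of all components form the $k$th layer of the band. In both cases, for $v\in L_i$, let $g(v)$ be a vertex of $V_{i-1}$ nearest to $v$ in $G[V_i]$, and let $\psi(v)$ be its distance there.

\begin{lemma}\label{lem:prim}
Let $W$ be a prefix with $S\subseteq W\subseteq U$, where $H=U/S$ is a terminal band of size at most $N_0$ layered by threads. Then $W/S$ is $2N_0$-convex in $H$. A descent from $v\in U$ that avoids $W$ has at most $3N_0\,d_H(v,W)$ steps.
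\end{lemma}
\begin{proof}
For convexity it suffices to consider a path of length $d\ge2$ between vertices $x,y$ of $W/S$ whose interior lies outside $W$, in a component $C$. Call a thread \emph{light} if it has at most $2d$ vertices. The interior of the path consists of whole light threads.

If all threads of $C$ in $W$ are light, then together with the root they form a connected set of at most $2N_0d+1$ vertices containing $x$ and $y$. Otherwise, let $T$ be the last thread of $C$ in $W$ that is not light. When $T$ was chosen, no unchosen light thread of $C$ was adjacent to the root or to an earlier thread. Also, only one end $z$ of $T$ can be adjacent to later threads. So $z$ and the later threads of $C$ in $W$ form a connected set of at most $2N_0d+1$ vertices, which contains $x$ and $y$.

For the second claim, let $d=d_H(v,W)$ and fix a shortest path from $v$ to $W$. All threads that it meets outside $W$ are light, except possibly the thread $T$ of $v$. As long as one of these light threads is unchosen and $T$ does not separate it from $W$ along the path, a light thread is available. Thus, if $T$ is light, so is every thread of its component chosen after $W$ and before $T$. The descent visits only these threads and $T$, and so has at most $2N_0d$ steps.

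If $T$ is not light, it is chosen after the other threads on the path, and the path leaves $T$ by the end nearer to $v$. The descent must then follow the path until it leaves $T$. After these at most $d$ steps, the preceding argument applies.
\end{proof}

\begin{lemma}\label{lem:first}
The construction gives a layering with $D=2^{O((\log\log n)^3)}$ layers and quality $2^{O((\log\log n)^5)}$.
\end{lemma}
\begin{proof}
There are $(\log n)^{O(R)}$ terminal bands, each with at most $N_0$ layers. This bounds $D$.

Let $P'=8P/\epsilon$. Suppose that one splitting or banding step divides a shell $U/S$, that $U'/S'$ is one of its pieces, and that $W/S'$ is $c$-convex in $U'/S'$. Take two vertices of $W$ at distance $d$ in $U'/S$. They are joined in $W/S'$ by a path of length at most $cd$. If this path uses the root, it enters and leaves $S'$ at vertices at most $(c+1)d$ apart, which can be joined in $S'/S$ with at most $P'(c+1)d$ steps. Since $U'/S$ is also $P'$-convex, $W/S$ is $3P'^2c$-convex in $U/S$.

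By induction and Lemma~\ref{lem:prim}, all prefixes are $c_0$-convex in $G$ for some $c_0=2^{O((\log\log n)^3)}$. Each path of a layer is a shortest path in some prefix, so (Q1) follows. Property (Q2) is immediate for a layer of depth one. In the other layers, different paths are nonadjacent, so a path in $G[V_i]$ from $t$ to another path must visit $V_{i-1}$. This proves (Q2).

For (Q3), let $U/S$ be a shell that was banded, and let $v$ have depth $h\ge1$ in it. By Lemma~\ref{lem:band}, a descent from $v$ stays in a prefix all of whose vertices are within distance $4h$ of $S$. Outside $S$ it therefore sees only heights at most $4c_0h$. It consists of at most $D+B$ runs of decreasing height, so
\begin{equation}\label{eq:confine}
\mbox{a descent from $v$ avoiding $S$ has at most $4(D+B)c_0h$ steps.}
\end{equation}
Put $r=16(D+B)N_0c_0^2/\epsilon$. We draw three conclusions.

First, $h\le c_0\,d_G(v,S)$, so $U$ drains into $S$ with factor $r$.

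Second, for each band, $S_{b+1}$ drains into $S_b$ with factor $5r^2$. Indeed, a nonterminal band consists of two banded shells. In a terminal band, $S_{b+1}$ drains into every prefix of the band with factor $r$, by Lemma~\ref{lem:prim} or, for depth one, by the bound on exceptional steps.

Third, $U$ drains into every $S_b$ with factor $5r^2$. For a starting vertex in $S_{b+1}$ this is the second conclusion. For any other starting vertex, Lemma~\ref{lem:band} gives $h\le4c_0\,d_G(v,S_b)/\epsilon$, and (\ref{eq:confine}) applies.

Now follow the refinement from $V/\{o\}$ down to a terminal band containing a given prefix. At each of the $O(R)$ steps, the outer set of the current shell or band drains into the outer set of the next with factor $5r^2$. By composition, $V$ drains into the prefix with factor $r^{O(R)}=2^{O((\log\log n)^5)}$.
\end{proof}

\section{Forest Decompositions}\label{sec:forest}

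A strictly succinct embedding needs polylogarithmically many layers. For this we replace the bands by forests. Let $K=\lceil2^{\sqrt{\log n\log\log n}}\rceil$, which exceeds any fixed power of $\log n$.

Start with $U_0=V$, each vertex being a thread. Obtain $U_{j+1}$ by applying Lemma~\ref{lem:thin} to $G[U_j]$, with root $o$ and with $Y$ the set of ends of its threads. The total number of threads falls by a factor of at least $\sqrt K$ each time. So $U_L=\{o\}$ for some $L=O(\log n/\log K)$, and $U_j$ is $P^j$-convex in $G$.

Fix one \emph{stage} $j$, and write $H=G[U_j]$, $S=U_{j+1}$, and $\delta(v)=d_H(v,S)$. Call the thread ends and the vertices of $S$ \emph{nodes}. The nodes divide the edges of $H$ into \emph{links}, which are shortest paths whose interior vertices have degree two. Each vertex $v$ has at most $K$ nodes at distance less than $\delta(v)$.

A link $xy$ is \emph{short} if its length is at most $\min(\delta(x),\delta(y))/K^3$. The short links group the nodes outside $S$ into connected \emph{blobs}. Along a path of at most $K$ short links from $x$, the value of $\delta$ stays below $2\delta(x)$, so the path has length less than $\delta(x)$. It follows that a blob has at most $K$ nodes, and that their values of $\delta$ differ by at most a factor of two.

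In each blob, take a minimum spanning tree of its short links. From a node of the blob minimizing $\delta$, add the first link of a shortest path to $S$, called its \emph{exit}. An exit leads to $S$ or to a blob with a smaller minimum. We therefore obtain a forest $T$ that contains all nodes and whose roots are the vertices of $S$. Let $\psi(v)$ be the depth of $v$ in $T$, and let $T^+=T\cup H[S]$.

\begin{lemma}\label{lem:forest}
For all vertices $u,v$ of $T$, we have $\delta(v)\le\psi(v)\le(1+1/K)\delta(v)$ and $d_{T^+}(u,v)\le K^4d_H(u,v)$.
\end{lemma}
\begin{proof}
We show by induction on depth that $\psi(x)\le(1+8/K^2)\delta(x)$ for each node $x$. Follow the tree upward from $x$ for $K$ links, or until reaching $S$. Let $y$ be the endpoint and $\ell$ the length traveled. All nodes visited have $\delta\le2\delta(x)$, so the short links have total length at most $2\delta(x)/K^2$. Each exit decreases $\delta$ by its length. Hence
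\[
\ell+\delta(y)\le(1+4/K^2)\delta(x).
\]
If $y\in S$ we are done. Otherwise we have visited $K+1$ nodes, so $\ell\ge\delta(x)$ and $\delta(y)\le4\delta(x)/K^2$. Then $\psi(x)\le\ell+2\delta(y)$ completes the induction. Along an exit, $\psi$ and $\delta$ change equally. Along a short link, each changes by at most a $K^{-3}$ fraction. This gives the first claim for all vertices.

For the second, it suffices to consider the ends $x,y$ of a link of length $\ell$ outside $T^+$. If the link is short, the minimum spanning tree joins them by at most $K$ links of length at most $\ell$. Otherwise $\delta(x),\delta(y)\le(K^3+1)\ell$, so $\psi(x)+\psi(y)\le3K^3\ell$. Their roots are within distance $4K^3\ell$, and $S$ is $P$-convex. Thus $d_{T^+}(x,y)\le7PK^3\ell\le K^4\ell$.
\end{proof}

We divide the forest into paths by a variant of the heavy path decomposition~\cite{st}. The \emph{rank} of a vertex of $T-S$ is the floor of the logarithm of the size of its subtree. At most one child of a vertex has the same rank as it, so the vertices of each rank form disjoint vertical paths. Make each rank a layer, with larger ranks further in. The height is $\psi$, and the gate of a vertex is the parent of the top of its path.

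The outermost layer of the stage consists of the interiors of the links outside $T$. Here the gate of a vertex is the nearer end of its link, and its height is the distance to that end.

\begin{lemma}\label{lem:second}
These stages form a layering with $O(\log^{3/2}n)$ layers and quality $2^{O(\sqrt{\log n\log\log n})}$.
\end{lemma}
\begin{proof}
There are $O(L\log n)$ layers. Since $(\log n)^{O(L)}=K^{O(1)}$, we need quality $K^{O(1)}$.

A prefix ending at a rank layer is closed under taking parents in $T$. So a simple path of $T^+$ between two of its vertices stays inside it. If that path starts on a path of the last layer of the prefix and ends outside it, then it passes through the gate. Lemma~\ref{lem:forest} thus gives (Q1) and (Q2) with factor $P^jK^4$. For the outermost layer of a stage they hold with factor $P^j$, because links are shortest paths that can be left only through their ends.

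For (Q3), first consider a descent from $v$ within one stage, measuring distances in $H$. If $v$ is in the outermost layer, the descent reaches $T$ after $d_H(v,T)$ steps. This costs only a constant factor in the two bounds below, so assume that $v\in T$.

Suppose that the descent avoids $S$. Only $O(\log n)$ of its steps are exceptional or change the layer. By Lemma~\ref{lem:forest}, each such step raises the height from $\psi$ to at most $(1+1/K)(\psi+1)$. All other steps lower it. So the height stays $O(\delta(v)\log n)$, and the descent has at most $Q\,\delta(v)$ steps, where $Q=O(\log^2n)$.

Next suppose that it avoids a prefix $W$ with $S\subseteq W\subseteq V(T)$, and let $d=d_H(v,W)$. Track the $T^+$-distance to $W$, which starts at no more than $K^4d$. A step along a tree edge must go upward, and lowers this distance by one. Any other step joins two nodes and raises it by at most $K^4$. Among the first $\delta(v)-1$ steps there are at most $K$ of this second kind. So either the descent has at most $3K^5d$ steps, or $\delta(v)\le3K^5d+1$. In the latter case the previous paragraph applies. Either way it has at most $K^6d$ steps.

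Finally, let $W$ be any prefix with $U_{j+1}\subseteq W\subset U_j$, and let $w$ be a vertex of $W$ nearest in $G$ to the start of a descent. Let $v_a$ be the first vertex of the descent in $U_a$, and put $d_a=d_{G[U_a]}(v_a,w)$. For $a<j$, the descent spends $O(Qd_a)$ steps outside $U_{a+1}$ after $v_a$, and so $d_{a+1}=O(PQd_a)$. It spends $O(K^6d_j)$ steps in the last stage. The total is $O(PQ)^LK^6d_0=K^{O(1)}d_0$.
\end{proof}

\section{Low-Stretch Greedy Embedding in Euclidean and Hyperbolic Space}\label{sec:embed}

It remains to turn a layering into coordinates. A message will move inward until it reaches a layer inside that of its destination, cross that prefix to the destination's path, and then follow the path. We arrange that all vertices of the prefix are \emph{exactly} equidistant from the destination. A tiny perturbation can then steer the message across the prefix.

To construct the perturbation we use two known results. Abraham et al.~\cite[Theorem~1]{acefn} find, in polynomial time and for any $k\ge1$, a collection of $kn^{1/k}$ spanning trees of a connected graph. Each vertex $x$ has a \emph{home} tree in which all distances from $x$ are stretched by $O(k\log\log n)$. We take $k=\lceil\log n\rceil$. The Johnson--Lindenstrauss lemma~\cite{jl} maps any $O(n)$ vectors into $O(\zeta^{-2}\log n)$ dimensions, changing each inner product $\langle y,z\rangle$ by at most $\zeta|y||z|$.

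\begin{lemma}\label{lem:guide}
The vertices of a connected graph $H$ can be given vectors $a_v$ and $b_v$, of dimension $O(\log^4n)$ and norm at most $n^2$, such that $\Phi_x(v)=\langle a_v,b_x\rangle$ satisfies
\[
0\le\Phi_x(v)-\Phi_x(x)\le O(\log^2n)\,d_H(v,x),
\]
and every $v\ne x$ has a neighbor $u$ with $\Phi_x(u)\le\Phi_x(v)-1$.
\end{lemma}
\begin{proof}
Root one of the trees and number its vertices in preorder. The subtree of a vertex $c$ is a disjoint union of $O(\log n)$ dyadic intervals, and each vertex $x$ lies in $O(\log n)$ dyadic intervals. The indicator vectors of these two collections have norm $O(\sqrt{\log n})$. Their inner product is $1$ if $x$ is in the subtree of $c$, and $0$ otherwise. Project them to vectors $y_c,z_x$ in $O(\log^3n)$ dimensions, with inner-product error at most $1/4$.

Let $b_x=(1,z_x)$, and let $a_v$ be the sum of $(2,-4y_c)$ over the non-root ancestors $c$ of $v$, including $v$. Each step toward $x$ in the tree lowers $\langle a_v,b_x\rangle$ by between $1$ and $3$. Now concatenate the vectors for all $O(\log n)$ trees, setting $b_x$ to zero outside the coordinates of its home tree.
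\end{proof}

Fix a layering with $D\le n$ layers and quality $s$. Give each path $\pi$ a vector $e_\pi\in\{-1,1\}^B$, so that distinct paths have inner product at most $B/4$ in absolute value. Random vectors work with high probability. Let $M=n^{10}$. For the $k$th vertex $v$ of a path $\pi$, put
\[
y_v=\bigl((M+\psi(v))\,e_\pi,\ n^2k\bigr).
\]
Expanding squares gives
\begin{equation}\label{eq:norm}
|y_v|^2=BM(M+2\psi(v))+O(n^6).
\end{equation}
If $v$ and $t$ are $k$ steps apart on one path, then
\begin{equation}\label{eq:same}
|y_v-y_t|^2=n^4k^2+O(Bn^2).
\end{equation}
If they lie on different paths whose vectors have inner product $\kappa$, then
\begin{equation}\label{eq:diff}
|y_v-y_t|^2=2(B-\kappa)M(M+\psi(v)+\psi(t))+O(n^6).
\end{equation}

Our space has one block of coordinates for each layer $i\ge1$. A block consists of a path part, a steering part, and one last coordinate. Let $a^i,b^i$ be the vectors of Lemma~\ref{lem:guide} for $G[V_{i-1}]$. Set
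\[
Z=n^{12},\qquad R_i=Z^{4i},\qquad w_i=Z^3R_i,\qquad \rho_i^2=w_1^2+\dots+w_i^2,\qquad \rho_0=0 .
\]
Let $c_i$ be the point whose $j$th block is $(0,0,w_j)$ for $j\le i$ and zero for $j>i$. Place $o$ at $f^\circ(o)=0$. For $t\in L_i$, let $f^\circ(t)$ agree with $c_{i-1}$ outside block $i$, and let its $i$th block be $(u_t,z_t)$, where
\[
u_t=\bigl(R_iy_t,\ -b^i_{g(t)}\bigr),\qquad z_t=w_i-\sqrt{w_i^2+\rho_{i-1}^2-|u_t|^2}.
\]
We have $\rho_{i-1}\le R_i$ and $|u_t|^2\le2Z^2R_i^2$, so $z_t$ is real and $|z_t|\le R_i$. The choice of $z_t$ ensures, by induction, that all of $V_i$ lies on the sphere of radius $\rho_i$ about $c_i$, within the first $i$ blocks. Consequently every vertex of $V_{i-1}$ has the same squared distance from $t\in L_i$, namely
\[
C(t)=\rho_{i-1}^2+|u_t|^2+z_t^2=R_i^2\bigl(|y_t|^2+O(1)\bigr).
\]

Let $\alpha=Z^{-3}$. For every $i$ and every $v\in V_{i-1}$, add $\alpha a^i_v$ to the steering part of block $i$ of $f^\circ(v)$. Then round all coordinates to multiples of $Z^{-4D-10}$. Call the result $f$, and write $F(v,t)=|f(v)-f(t)|^2$.

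\begin{lemma}\label{lem:embed}
The map $f$ is a greedy embedding with stretch $O(s^6\log^2n)$ in $O(D\log^4n)$ dimensions. After scaling, its coordinates are integers of $O(D\log n)$ bits.
\end{lemma}
\begin{proof}
Coordinates have absolute value at most $Z^{4D+4}$, which gives the bit bound. It also shows that rounding changes each squared distance by at most $\alpha/8$. The terms of a squared distance that are quadratic in $\alpha$ total at most $4DZ^2\alpha^2\le\alpha/8$.

The steering part of $f^\circ(t)$ is nonzero only in the block of its own layer $i$, and only the vertices of $V_{i-1}$ are perturbed there. Hence, for $t\in L_i$,
\begin{align}
F(v,t)&=C(t)+2\alpha\,\Phi_{g(t)}(v)\pm\alpha/4 &&\mbox{if } v\in V_{i-1},\label{eq:inner}\\
F(v,t)&=R_i^2\bigl(|y_v-y_t|^2+O(1)\bigr) &&\mbox{if } v\in L_i,\nonumber\\
F(v,t)&=R_j^2\bigl(|y_v|^2+O(1)\bigr) &&\mbox{if } v\in L_j,\ j>i.\nonumber
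\end{align}
Here $\Phi$ refers to $G[V_{i-1}]$. The last line is the first with the roles of $v$ and $t$ exchanged, and it also holds for $t=o$.

Let $\pi$ be the path of $t$. By (\ref{eq:norm})--(\ref{eq:diff}), the vertices fall into four classes, listed from farthest to nearest to $t$.
\begin{enumerate}
\item The layers outside $L_i$. These are ordered first by layer and then by height, smaller values being nearer.
\item The set $L_i\setminus\pi$, where $F/R_i^2$ is between $1.4BM^2$ and $3BM^2$. It is ordered first by $\kappa$, larger values being nearer, and then by height.
\item The prefix $V_{i-1}$, where $F/R_i^2=(1+o(1))BM^2$. It is ordered according to (\ref{eq:inner}).
\item The path $\pi$, where $F/R_i^2=O(n^6)$. It is ordered by distance from $t$ along $\pi$.
\end{enumerate}
For $t=o$ there are only class 1 and $t$ itself.

Every $v\ne t$ has a strictly nearer neighbor. In classes 1 and 2, it has a neighbor in an inner layer or a neighbor of smaller height on its own path. In class 3, Lemma~\ref{lem:guide} supplies one unless $v=g(t)$, and $g(t)$ has a neighbor on $\pi$. In class 4, we step along $\pi$. So the embedding is greedy, and a route passes through the classes in order.

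The route takes the nearest neighbor, which is at least as near as the one just exhibited. Suppose that it enters a class at a vertex $u$, and let $d=d_G(u,t)$. We bound the number of steps within that class.

In class 1, the route is a descent avoiding $V_i$. By (Q3) it has at most $sd$ steps.

In class 2, each step lowers the height or moves to another path with larger $\kappa$. The integer $\kappa$ increases at most $B/2$ times, so the route is a descent avoiding $V_{i-1}$. By (Q3) and (Q2) it has at most $s\,d_G(u,g(u))\le s^2d$ steps.

In class 3, each step lowers $\Phi_{g(t)}$ by at least $3/4$, by (\ref{eq:inner}). We have $d_G(u,g(t))\le(s+1)d$ by (Q2), and $V_{i-1}$ is $s$-convex. Lemma~\ref{lem:guide} thus bounds the number of steps by $O(s^2\log^2n)\,d$.

In class 4, each step reduces the distance along $\pi$. By (Q1) there are at most $sd$ steps.

The value of $d$ on entering a class is at most the original distance plus the number of steps taken so far. Multiplying the four factors gives the stated stretch.
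\end{proof}

To pass to hyperbolic space, place $v$ at $(f(v),1)$ in the upper half-space model with one more dimension. The hyperbolic distance between $v$ and $t$ is then ${\rm arccosh}(1+F(v,t)/2)$. This is an increasing function of $F(v,t)$, so all routes are unchanged.

Every step of our constructions takes polynomial time. The two random choices, the projections and the vectors $e_\pi$, can be checked and repeated if they fail. Combining Lemma~\ref{lem:embed} with Lemma~\ref{lem:first} and with Lemma~\ref{lem:second}, respectively, proves our two theorems.

\begin{theorem}\label{thm:main}
Every connected $n$-vertex graph has a greedy embedding with stretch $2^{O((\log\log n)^5)}$ in Euclidean space, and also in hyperbolic space, in which the dimension and the total number of bits in the integer coordinates of each vertex are $2^{O((\log\log n)^3)}$. It can be constructed in expected polynomial time.
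\end{theorem}

\begin{theorem}\label{thm:succinct}
Every connected $n$-vertex graph has a greedy embedding with stretch $2^{O(\sqrt{\log n\log\log n})}$ in Euclidean space, and also in hyperbolic space, of dimension $O(\log^6n)$, whose coordinates are integers of $O(\log^3n)$ bits. It can be constructed in expected polynomial time.
\end{theorem}

\end{document}
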